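\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Tor{\operatorname{Tor}}
\def\rk{\operatorname{rk}}
\def\length{\operatorname{length}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Degree bounds in terms of the reduction number and the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Cuong and Kwak, a projective subscheme of codimension $e$ and reduction number $r$ has degree at most $\binom{e+r}{r}$. We sharpen this bound for all subschemes by a term involving the sectional genus. Over $\bC$ and for $e\geq 2$, the bound is attained by varieties which are smooth in codimension $e+1$, and we show that it drops by a definite factor under smoothness in codimension $e+2$. For subschemes which are smooth in codimension $m$ we give an explicit bound whose ratio to $(1+r/e)^e$ tends to $1$ as $m$ grows, uniformly in $r$. For $m\geq 20\sqrt{e(e+r)}$ and $r\geq e$ we find the optimal bound.
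\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Consider a non-degenerate closed subscheme $X\subset\bP^{n+e}$ over an algebraically closed field $k$, where $n=\dim X\geq 1$ and $e\geq 1$ is the codimension. Write $I_X$ for its saturated ideal in the polynomial ring $S_0$, and put $R=S_0/I_X$. The reduction number $r$ of $X$ is the least positive integer such that $R$ is generated in degrees at most $r$ over some Noether normalization by linear forms. Cuong and Kwak \cite[Theorem 1.1]{CK20} proved that
\begin{equation}\label{eqCK}
\deg(X)\leq \binom{e+r}{r},
\end{equation}
with equality exactly for the arithmetically Cohen-Macaulay subschemes with an $(r+1)$-linear resolution. Varieties whose degree is one less are studied in \cite{CK20, CK19}.

A complete intersection has the much smaller bound
\begin{equation}\label{eqCI}
\deg(X)\leq \Big(1+\frac re\Big)^e,
\end{equation}
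whose leading coefficient in $r$ is $1/e^e$ instead of $1/e!$. Hartshorne's conjecture \cite{Ha74} therefore predicts (\ref{eqCI}) for every smooth variety with $n>2e$. The conjecture is known in small degree, for instance for $\deg(X)<n$ by recent work of Fedorov \cite{Fe26}. In arbitrary degree, Schneider \cite{Sc92} bounded $\deg(X)$ for smooth $X$ with $n\geq e+2$ by combining the self-intersection formula with the positivity of the normal bundle. Ionescu \cite{Io19} gave a related bound in terms of the regularity of $\cO_X$. In our notation, Schneider's approach with the usual inequalities between Chern numbers gives $\deg(X)\leq 1+r+\cdots+r^e$, which does not improve (\ref{eqCK}). Finer inequalities are classical for $e=2$, see \cite{HS85}.

Our purpose is to move from (\ref{eqCK}) towards (\ref{eqCI}) in every codimension. The first result refines (\ref{eqCK}) for arbitrary subschemes, in any characteristic.

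\begin{theorem}\label{A}
Let $X\subset\bP^{n+e}$ be a non-degenerate closed subscheme of dimension $n$, reduction number $r$, degree $d$ and sectional genus $g$. Choose $t\geq r+2$ such that the forms of degree at most $t$ in $I_X$ define $X$ outside a closed set of dimension less than $n$. Then
$$d\leq\binom{e+r}{r}-\frac{\Delta(X)}{t},\qquad\text{where }\ \Delta(X)=\frac{er}{e+1}\,d-(d+g-1).$$
Moreover $\Delta(X)\geq 0$, and $\Delta(X)=0$ only if $d=\binom{e+r}{r}$.
\end{theorem}

For the other results we take $k=\bC$. Given $m\leq n$, we call $X$ \emph{smooth in codimension $m$} if it is smooth of pure dimension $n$ outside a closed set of dimension less than $n-m$. A smooth variety has this property with $m=n$. For all $e$ and $r$, there are determinantal varieties which attain (\ref{eqCK}) and are smooth in codimension $e+1$ (Example \ref{det}). The next theorem shows that this is the exact threshold.

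\begin{theorem}\label{B}
Let $X\subset\bP^{n+e}_\bC$ be a non-degenerate closed subscheme of codimension $e\geq 2$ and reduction number $r$. If $X$ is smooth in codimension $e+2$, then
$$\deg(X)\leq\Big(1+\frac{(e-1)r}{2(e+1)(r+2)}\Big)^{-1}\binom{e+r}{r}.$$
\end{theorem}

The factor tends to $2/3$ as $e$ and $r$ grow. A smaller singular locus gives a far larger gain.

\begin{theorem}\label{C}
Let $X\subset\bP^{n+e}_\bC$ be a non-degenerate closed subscheme of codimension $e\geq2$ and reduction number $r$, smooth in codimension $m\geq e+2$. Put $\theta=\pi/M$, where
$$M=\begin{cases} m+1&\mbox{ if } m\geq 3e-2,\\ \lfloor (m+e)/2\rfloor+1&\mbox{ otherwise.}\end{cases}$$
Then
$$\deg(X)\leq\prod_{j=1}^e\Big(1+\frac{r\sin\theta}{\sin e\theta}\exp\big((e+1-2j)\theta\sqrt{-1}\big)\Big)\leq\Big(1+\frac{r\sin\theta}{\sin e\theta}\Big)^e.$$
In particular,
\begin{enumerate}[(a)]
\item if $m\geq 2e$, then $\deg(X)\leq(1+2.42\,r/e)^e$;
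\item if $m\geq 3e-2$, then $\deg(X)\leq(1+r/e)^e\exp\big(2e^3/(m+1)^2\big)$.
\end{enumerate}
\end{theorem}

By Stirling's formula, the leading coefficient in (a) is $O(0.9^e)$ times that of (\ref{eqCK}). Part (b) is the conjectural bound (\ref{eqCI}) up to a factor which is independent of $r$ and tends to $1$ with growing $m$. This factor can be removed once $m$ has the order of $\sqrt r$.

\begin{theorem}\label{D}
Let $X\subset\bP^{n+e}_\bC$ be a non-degenerate closed subscheme of codimension $e\geq 2$ and reduction number $r=ae+b$, where $0\leq b<e$. If $X$ is smooth in codimension $m\geq 20\sqrt{e(e+r)}$, then
$$\deg(X)\leq(a+1)^{e-b}(a+2)^b\leq\Big(1+\frac re\Big)^e.$$
For every $r\geq e$ the first bound is attained by smooth complete intersections of any dimension.
\end{theorem}

For fixed $e$, this range contains varieties of general type and degrees of order $m^{2e}$. We do not prove (\ref{eqCI}) for all $r$ under the sole assumption $m>2e$. Already for $e=2$, this would settle a long-standing problem on rank two bundles (Remark \ref{open}). Nor do we claim that Theorems \ref{B} and \ref{C} are optimal for a fixed $m$.

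Theorem \ref{C} starts from Schneider's approach. Its main ingredient is an inequality of Newton type for Chern numbers (Theorem \ref{newton}), which in our setting strengthens the log-concavity proved by Ross and Toma \cite{RT19}. It uses the relation between the Hodge-Riemann relations and totally positive Toeplitz matrices found by Macias Marques, McDaniel, Seceleanu and Watanabe \cite{MMSW}. Theorem \ref{D} uses in addition Schoenberg's sector argument \cite{Sb55} and the Schwarzenberger conditions. For $e=2$, positivity and integrality were combined in \cite{HS85}, and Theorem \ref{C} amounts in that case to the classical inequality coming from Segre classes.

Section 2 collects the background. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in Sections 3, 4, 5 and 6 respectively, and each proof is followed by an example or a remark.

\section{Preliminaries}

\subsection{Reduction number and linear sections}
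Write $S_0=k[x_1,\ldots,x_e,y_0,\ldots,y_n]$ and $S=k[y_0,\ldots,y_n]$, and fix $r\geq1$. We consider homogeneous ideals $J\subset S_0$ such that
\begin{equation}\label{star}
(x_1,\ldots,x_e)^{r+1}\subset J+(y_0,\ldots,y_n).
\end{equation}
Let $F\subset S_0$ be the free $S$-module on the monomials in $x_1,\ldots,x_e$ of degree at most $r$. By Nakayama's lemma, (\ref{star}) says that $F\to S_0/J$ is surjective. Put $B=\binom{e+r}{r}$ and $\beta=\frac{er}{e+1}$. Then
\begin{equation}\label{sums}
\sum_{j=0}^r\binom{e+j-1}{j}=B,\qquad\sum_{j=0}^rj\binom{e+j-1}{j}=e\binom{e+r}{r-1}=\beta B.
\end{equation}
Condition (\ref{star}) depends only on $J_{r+1}$ and is open in the choice of coordinates. So if $X$ has reduction number $r$, then $I_X$ satisfies (\ref{star}) in general coordinates.

\begin{lemma}\label{section}
Let $X\subset\bP^{n+e}_\bC$ have reduction number $r$ and be smooth in codimension $m\geq e$. Then a general linear section $X'\subset\bP^{m+e}$ is a smooth variety of dimension $m$ and degree $\deg(X)$, and $I_{X'}$ satisfies (\ref{star}).
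\end{lemma}
\begin{proof}
In general coordinates, cut $X$ by $y_{m+1}=\cdots=y_n=0$. Condition (\ref{star}) and the degree are preserved. By Bertini's theorem $X'$ is smooth of pure dimension $m$. Any two components would meet because $m\geq e$, so $X'$ is irreducible.
\end{proof}

\subsection{Smooth varieties of small codimension}
For a smooth variety $X\subset\bP^{n+e}_\bC$ of dimension $n$, we denote the hyperplane class by $H$ and the normal bundle by $N$.

\begin{theorem}[Barth \cite{Ba70}, Larsen \cite{La73}]\label{BL}
We have $\pi_i(\bP^{n+e},X)=0$ for $i\leq n-e+1$, and $H^i(\bP^{n+e},\bZ)\to H^i(X,\bZ)$ is bijective for $i\leq n-e$. If $n\geq e+2$, then $\mathrm{Pic}(X)$ is generated by $\cO_X(1)$.
\end{theorem}

\begin{lemma}\label{normal}
Let $X$ be a smooth variety of degree $d$ and sectional genus $g$. Assume that $n\geq e+2$ and that $I_X$ satisfies (\ref{star}).
\begin{enumerate}[(a)]
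\item The bundle $N(-1)$ is globally generated, and its determinant is $\cO_X(s)$ with $0\leq s\leq r$. Moreover $d+g-1=ds/2$.
\item We have $c_e(N)=dH^e$. If $n\geq3e-2$, then every $c_j(N)$ is a multiple of $H^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Euler sequence gives global generation, and Theorem \ref{BL} gives the integer $s\geq 0$. Thus $\omega_X=\cO_X(s-n-1)$, and adjunction yields $2g-2=(s-2)d$. Top local cohomology is right exact, so $H^{n+1}_{S_+}(R)$ is a quotient of $H^{n+1}_{S_+}(F)$ and vanishes in degrees greater than $r-n-1$. Its part of degree $s-n-1$ is $H^n(X,\omega_X)\neq0$. Hence $s\leq r$.

(b) The first claim is the self-intersection formula. If $n\geq 3e-2$ and $j<e$, then $2j\leq n-e$ and Theorem \ref{BL} applies.
\end{proof}

\noindent$\blacksquare$ Notations and Conventions
\begin{itemize}
\item Varieties are reduced and irreducible, and the empty set has dimension $-1$.
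\item The sectional genus is the arithmetic genus of a general one-dimensional linear section.
\item From Section 4 on, $k=\bC$. By Lemma \ref{section}, it suffices to prove the inequalities of Theorems \ref{B}, \ref{C} and \ref{D} for a smooth variety $X$, possibly degenerate, of dimension $n=m\geq e+2$ whose ideal satisfies (\ref{star}). We call this \emph{the smooth setting}.
\end{itemize}

\section{Degree upper bound in terms of reduction number and sectional genus}

Let $P$ be a finitely generated graded $S$-module with Hilbert series $Q(z)/(1-z)^{n+1}$. Then $Q(1)=\rk P$, and we define
$$\Delta(P)=\beta Q(1)-Q'(1).$$
This function is additive on exact sequences. We have $\Delta(S(-j))=\beta-j$, so $\Delta(F)=0$ by (\ref{sums}). If $P$ is a torsion module, then $Q=(1-z)Q_1$ with $Q_1(1)\geq0$, so $\Delta(P)\geq0$. For the coordinate ring of $X$ we have $Q(1)=d$ and $Q'(1)=d+g-1$. Thus $\Delta(R)=\Delta(X)$.

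The \emph{mean degree} of a non-zero finite-dimensional graded vector space $T$ is $\sum_j j\dim T_j/\dim T$. We write $k[x]=k[x_1,\ldots,x_e]$.

\begin{lemma}\label{mean}
If $\mathfrak a\supset(x)^{r+1}$ is a proper homogeneous ideal, then $k[x]/\mathfrak a$ has mean degree at most $\beta$, with equality only for $\mathfrak a=(x)^{r+1}$. A non-zero finite graded $k[x]$-module which is killed by $(x)^{r+1}$ and generated in degrees at most $t$ has mean degree at most $t+\beta$.
\end{lemma}
\begin{proof}
We may assume that $\mathfrak a$ is a monomial ideal. Let $h_j$ be the number of monomials of degree $j$ outside $\mathfrak a$. Summing over these monomials $x^\alpha$, and over those $x^{\alpha'}$ of degree $j-1$, we get
$$jh_j=\sum_{\alpha}\sum_i\alpha_i\leq\sum_{\alpha'}\sum_i(\alpha'_i+1)=(e+j-1)h_{j-1}.$$
So the ratio $h_j/\binom{e+j-1}{j}$ is non-increasing for $0\leq j\leq r$. Chebyshev's sum inequality and (\ref{sums}) show that the mean degree is at most $\beta$, with equality only if the ratio is constant. The second assertion follows by filtering the module with cyclic quotients.
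\end{proof}

\begin{proposition}\label{key}
Let $J\subset S_0$ satisfy (\ref{star}), and put $d_J=\rk S_0/J$.
\begin{enumerate}[(a)]
\item We have $\Delta(S_0/J)\geq0$, and the inequality is strict if $0<d_J<B$.
\item Suppose that $J$ is generated in degrees at most $t$, where $t\geq r+2$. If $J'\supset J$ is a homogeneous ideal with $d_{J'}=d_J$, then $\Delta(S_0/J')\leq t(B-d_J)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We may assume $d_J>0$. Extend $J$ to $\mathrm{Frac}(S)[x]$, and take its standard monomials for an order which refines the degree. There are $d_J$ of them, they are closed under division, and their degrees are at most $r$. They generate a free submodule of $S_0/J$ with torsion quotient. Now apply Lemma \ref{mean}.

(b) The module $J'/J$ is torsion, so $\Delta(S_0/J')\leq\Delta(S_0/J)=-\Delta(K)$, where $K$ is the kernel of $F\to S_0/J$. The rank of $K$ is $\delta=B-d_J$, and we may assume $\delta>0$.

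Specialize $S\to k[y]$ by $y_i\mapsto c_iy$ with general $c_i\in k$. Let $\bar F$, $\bar K$, $\bar J$ be the images of $F$, $K$, $J$ in $k[x,y]$. Then $\bar R=k[x,y]/\bar J=\bar F/\bar K$ has rank $d_J$ over $k[y]$, so $\bar K$ is free of rank $\delta$. Write $\bar R/y\bar R=k[x]/\mathfrak a$ and $T=\Tor_1^{k[y]}(\bar R,k)$. There are exact sequences
$$0\to T\to\bar K/y\bar K\to\bar F/y\bar F,\qquad 0\to T\to\bar J/y\bar J\to\mathfrak a\to0.$$
The second one is a sequence of $k[x]$-modules. Since $\mathfrak a\supset(x)^{r+1}$, the ideal $\mathfrak a$ is $(r+1)$-regular, and its first syzygies are generated in degrees at most $r+2$. Tensoring the second sequence with $k$ therefore shows that $T$ is generated in degrees at most $t$. Also, $T\simeq(0:_{\bar R}y)(-1)$ is killed by $\mathfrak a$. By Lemma \ref{mean}, $T$ is zero or has mean degree at most $t+\beta$.

As $\bar F/y\bar F$ lives in degrees at most $r$, the mean degree of $\bar K/y\bar K$ is at most $t+\beta$ as well. Lift a homogeneous basis of $\bar K$ to $K$. The lifts are independent over $S$, so they generate a free submodule $K'$ with $K/K'$ torsion. Hence
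$$\Delta(K)\geq\Delta(K')\geq\beta\delta-(t+\beta)\delta=-t\delta.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Choose coordinates in which $I_X$ satisfies (\ref{star}). The ideal $J$ generated by the forms of degree at most $t$ in $I_X$ satisfies (\ref{star}) too, and $d_J=d$ by assumption. Apply Proposition \ref{key}(b) with $J'=I_X$, and Proposition \ref{key}(a) to $I_X$.
\end{proof}

\begin{example}
Let $e\geq2$, $t\geq r+2$ and $I_X=(x_1,\ldots,x_e)^{r+1}+(x_1y_0^{t-1})$. The reduction number is $r$. The module $K$ is free on the elements $x_1y_0^{t-1}x^\alpha$ with $|\alpha|<r$, so
$$\Delta(X)=\Big(t-\frac{e}{e+1}\Big)(B-d)>(t-1)(B-d).$$
Thus the denominator $t$ in Theorem \ref{A} cannot be replaced by $t-1$.
\end{example}

\section{The subschemes which are smooth in codimension $e+2$}

In the smooth setting, $\Delta(X)$ is large by Lemma \ref{normal}(a). However, the equations of degree $r+1$ may cut out further components of dimension $n$, so Theorem \ref{A} need not apply with $t=r+2$. The following lemma controls how such components meet $X$.

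\begin{lemma}\label{blowup}
In the smooth setting, let $\sigma$ be the blow-up of $\bP^{n+e}$ along $X$, with exceptional divisor $D$. Let $W\neq X$ be a subvariety of $\bP^{n+e}$ of dimension $n$, with strict transform $\widetilde W$. Then
$$D\cdot H^{n-1}\cdot\widetilde W\leq(r+1)\deg(W).$$
\end{lemma}
\begin{proof}
Put $L=(r+1)H-D$. The bundle $N^*(s+1)=\bigwedge^{e-1}(N(-1))$ is globally generated and $s\leq r$. So $L|_D$, which is a quotient of $\sigma^*N^*(r+1)$, is globally generated. The same holds for the bundle $Q=\sigma^*N/\cO_D(D)$ on $D$.

By the key formula \cite[Proposition 6.7(a)]{Fu}, the class $\sigma^*[X]=dH^e$ is the push-forward of $c_{e-1}(Q)$. Therefore
$$d\,(L\cdot H^{n-1}\cdot\widetilde W)=\int_{D\cdot\widetilde W}c_{e-1}(Q)\,L\,H^{n-1-e}.$$
The cycle $D\cdot\widetilde W$ is effective, and the Chern classes of globally generated bundles take effective cycles to effective cycles. So the right side is non-negative.
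\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
We work in the smooth setting and in general coordinates. The forms in $(I_X)_{r+1}$ define a scheme $V\supset X$, which has dimension $n$ by (\ref{star}). Let $\Lambda\simeq\bP^{e+1}$ be given by $y_2=\cdots=y_n=0$, and let $J$ be the ideal generated by the restrictions of these forms to $\Lambda$. It satisfies (\ref{star}) and defines $Y=V\cap\Lambda$. This scheme contains the smooth curve $C=X\cap\Lambda$. We apply Section 3 inside $\Lambda$, and write $\Delta$ of a curve for $\Delta$ of its coordinate ring.

If $Y$ is not reduced at the generic point of $C$, then $2d\leq\deg(Y)\leq B$, which is stronger than the assertion. So assume that it is reduced there. Let $Z$ be the union of the other one-dimensional primary components of $Y$. It is empty or a locally Cohen-Macaulay curve.

\medskip
\noindent Step 1. We show that $\length(C\cap Z)\leq(r+1)\deg(Z)$.

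Write $[Z]=\sum\mu_i[\Gamma_i]$. By Bertini's theorem, $\Gamma_i=W_i\cap\Lambda$ for an $n$-dimensional component $W_i\neq X$ of $V$, and its strict transform $\widetilde\Gamma_i$ has class $H^{n-1}\cdot\widetilde W_i$. At a point $p\in C\cap Z$, take a general linear combination $f$ of local generators of the ideal of $C$. It is a non-zerodivisor on $\cO_{Z,p}$, and along each branch of each $\Gamma_i$ it has the same order as the ideal of $C$. Moreover
$$\length(\cO_{C\cap Z,p})\leq\length(\cO_{Z,p}/f)=\sum_i\mu_i\length(\cO_{\Gamma_i,p}/f).$$
Summing over $p$ gives $\length(C\cap Z)\leq\sum\mu_i\,D\cdot\widetilde\Gamma_i$, and Lemma \ref{blowup} proves the claim.

\medskip
\noindent Step 2. We bound $\Delta(C)$.

The Mayer-Vietoris sequence of $I_C$ and $I_Z$ gives
$$\Delta(C)+\Delta(Z)=\Delta(C\cup Z)+\length(C\cap Z).$$
By Proposition \ref{key}, we have $\Delta(Z)\geq0$ and $\Delta(C\cup Z)\leq(r+2)(B-d-\deg Z)$. With Step 1 we get $\Delta(C)\leq(r+2)(B-d)$. On the other hand, Lemma \ref{normal}(a) gives
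$$\Delta(C)=d\Big(\beta-\frac s2\Big)\geq\frac{(e-1)r}{2(e+1)}\,d.$$
The theorem follows by comparing the two estimates.
\end{proof}

\begin{example}\label{det}
Let $n\geq e+1$, and let $X\subset\bP^{n+e}$ be defined by the maximal minors of a general $(r+1)\times(r+e)$ matrix of linear forms. The Eagon-Northcott complex shows that $X$ is arithmetically Cohen-Macaulay with an $(r+1)$-linear resolution. So it has reduction number $r$ and degree $B$. It is singular only where the rank is less than $r$, and this locus is empty or has codimension $2(e+1)$ in $\bP^{n+e}$. Hence $X$ is smooth in codimension $e+1$, and the number $e+2$ in Theorem \ref{B} cannot be lowered.
\end{example}

\section{Newton inequalities for Chern numbers and the asymptotically optimal bound}

Let $X$ be a smooth complex projective variety of dimension $n$, let $H$ be an ample class, and let $E$ be a globally generated bundle of rank $e$. Put
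$$\gamma_j=\frac{c_j(E)\cdot H^{n-j}}{H^n}\quad\text{for }0\leq j\leq n,$$
and $\gamma_j=0$ otherwise. For $1\leq q\leq n+1$, we call $(X,H,E)$ \emph{$q$-admissible} if there is a graded subalgebra $\cA\subset\bigoplus_iH^{i,i}(X,\bR)$ such that
\begin{itemize}
\item $\cA$ contains $H$ and the Chern classes of $E$;
\item the intersection pairing is non-degenerate on $\cA$;
\item $\cA^i=\bR H^i$ for $i\leq q-2$.
\end{itemize}

We use the mixed Hodge-Riemann relations of Dinh and Nguy\^en \cite{DN06} in the following form. Let $P$ be a smooth projective variety, let $\Omega$ be a product of $\dim P-2i$ ample classes, and let $A$ be ample. If $0\neq\alpha\in H^{i,i}(P,\bR)$ and $\alpha\Omega A=0$, then $(-1)^i\int\alpha^2\Omega>0$.

The next proposition is a geometric variant of \cite[Theorems 1 and 2]{MMSW}. Note that the minors in it may have weight far greater than $n$, so they need not come from Schur classes on $X$.

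\begin{proposition}\label{TP}
If $(X,H,E)$ is $q$-admissible, then all minors of the matrix $(\gamma_{j-i})_{0\leq i<q,\ 0\leq j\leq n}$ are non-negative.
\end{proposition}
\begin{proof}
Choose an exact sequence $0\to G^*\to\cO_X^{\,w+e}\to E\to0$ with $w\geq n+1$. Let $P$ be the bundle of one-dimensional quotients of $G$. It has dimension $n+w-1$, and its tautological class $\zeta$ is nef and relatively ample. Since $c(G^*)c(E)=1$, we have
$$\int_P\zeta^{w-1+j}H^{n-j}=\gamma_j\int_XH^n\qquad(1-w\leq j\leq n).$$
The space $\cB=\bigoplus_{i<w}\cA\zeta^i$ is a subalgebra of $H^*(P,\bR)$. The intersection pairing on $\cB$ is block triangular, hence non-degenerate. Let $U_i\subset\cB^i$ be the space of forms of degree $i$ in $H$ and $\zeta$. Then $\dim U_i=i+1$ for $i\leq n$, and $U_i=\cB^i$ for $i\leq q-2$.

For $0<\varepsilon<1$, the classes $A=H+\varepsilon\zeta$ and $A'=\zeta+\varepsilon H$ are ample and form a basis of $U_1$. Put
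$$\gamma^\varepsilon_j=\int_PA'^{\,w-1+j}A^{n-j}\Big/\int_XH^n.$$
These numbers tend to $\gamma_j$ as $\varepsilon\to0$. Fekete's criterion \cite[Chapter 2]{Ka68} says that all minors of a matrix are positive if those on consecutive rows and consecutive columns are. So it is enough to prove that
\begin{equation}\label{solid}
\det(\gamma^\varepsilon_{a+j-i})_{0\leq i,j<l}>0\qquad\text{for } 1\leq l\leq q\text{ and }|a|+l-1\leq n.
\end{equation}

Let $\Omega=A'^{\,w+a-l}A^{n+1-a-l}$, which has degree $\dim P-2(l-1)$. Consider the form $\langle u,v\rangle=\int uv\Omega$ on $U_{l-1}$. In the basis $A'^{\,i}A^{l-1-i}$, its Gram matrix is a positive multiple of $(\gamma^\varepsilon_{a-l+1+i+j})$. Reversing the rows gives the matrix in (\ref{solid}). We must therefore show that the Gram determinant has sign $(-1)^{l(l-1)/2}$.

For $0\leq i<l$, put $\Omega_i=\Omega A^{2(l-1-i)}$. By a dimension count there is $0\neq\alpha_i\in U_i$ such that $\alpha_i\Omega_iA$ is orthogonal to $U_{i-1}=\cB^{i-1}$. Duality in $\cB$ gives $\alpha_i\Omega_iA=0$. It follows that the elements $u_i=\alpha_iA^{l-1-i}$ are pairwise orthogonal. The Hodge-Riemann relations give $(-1)^i\langle u_i,u_i\rangle>0$. So the $u_i$ form a basis, and the determinant has the required sign.
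\end{proof}

For a sequence $(\gamma_j)$, write $D_l(a)=\det(\gamma_{a+j-i})_{0\leq i,j<l}$ and $D_0(a)=1$. For an integer $M>e$, put
$$[j]=\frac{\sin(j\pi/M)}{\sin(\pi/M)},\qquad\binom ea_{\!M}=\frac{[e][e-1]\cdots[e-a+1]}{[1][2]\cdots[a]}.$$
The proof below compares the ratios of the $D_l(a)$ with a trigonometric solution of the same recurrence. This solution is familiar from the theory of $Y$-systems \cite{KNS}.

\begin{lemma}\label{max}
Let $e\geq2$, $L\geq1$ and $M=e+L$. Let $(\gamma_j)$ be a real sequence supported on $0\leq j\leq e$, with $D_l(a)>0$ for $0\leq a\leq e$ and $1\leq l\leq L+1$. Then the sequence $\gamma_a/\binom ea_M$, $0\leq a\leq e$, is log-concave.
\end{lemma}
\begin{proof}
For $0<a<e$ and $0\leq l\leq L$, put
$$y(l,a)=\frac{D_l(a-1)D_l(a+1)}{D_l(a)^2},\qquad\bar y(l,a)=\frac{[a][e-a]}{[a+l][e-a+l]}.$$
For $0\leq a\leq e$ and $1\leq l\leq L$, put
$$z(l,a)=\frac{D_{l-1}(a)D_{l+1}(a)}{D_l(a)^2},\quad\text{and, if } l<L,\quad\bar z(l,a)=\frac{[l][e+l]}{[a+l][e-a+l]}.$$
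All these numbers are positive. The assertion is that $y(1,a)\leq\bar y(1,a)$.

The Desnanot-Jacobi identity says that $y+z=1$, and the addition formulas give $\bar y+\bar z=1$. Define $u=\log(y/\bar y)$ and $v=\log(\bar z/z)$. Then $u$ and $v$ have the same sign at each \emph{interior} point, that is, for $0<l<L$ and $0<a<e$.

We next look at the boundary. We have $y(0,a)=\bar y(0,a)=1$. Since $[M-j]=[j]$, we also have $y(L,a)<1=\bar y(L,a)$. Finally $z=\bar z=1$ for $a\in\{0,e\}$, because $D_l(0)=\gamma_0^l$ and $D_l(e)=\gamma_e^l$. So the positive part $u^+$ vanishes for $l\in\{0,L\}$, and $v^+$ vanishes for $a\in\{0,e\}$.

Let $\partial_l^2$ and $\partial_a^2$ be the central second differences. At interior points,
$$\partial_l^2\log y=\partial_l^2\partial_a^2\log D_l(a)=\partial_a^2\log z.$$
The explicit formulas likewise give $\partial_l^2\log\bar y=\partial_a^2\log\bar z$. Hence $\partial_l^2u+\partial_a^2v=0$. We claim that
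$$\partial_l^2u^++\partial_a^2v^+\geq0.$$
Where $u,v>0$, the two terms are at least $\partial_l^2u$ and $\partial_a^2v$. At the other interior points $u^+=v^+=0$, so both terms are non-negative. This proves the claim.

Multiply by $l(L-l)a(e-a)$ and sum by parts over the interior points. The result is
$$-2\sum\big(a(e-a)u^++l(L-l)v^+\big)\geq0.$$
Thus $u^+=0$ everywhere, and in particular for $l=1$.
\end{proof}

\begin{theorem}\label{newton}
Let $(X,H,E)$ be $q$-admissible, with $H$ very ample and $e,q\geq2$. Assume that $M=e+q-1\leq n+1$. Then
$$\gamma_a\leq\binom ea_{\!M}\Big(\frac{\gamma_1}{[e]}\Big)^a\qquad(0\leq a\leq e).$$
\end{theorem}
\begin{proof}
To make the determinants strictly positive, we twist $E$ by the covering trick of Bloch and Gieseker \cite{BG71}. Let $t=c/b$ with positive integers $b,c$. Embed $X$ by $H$ in general coordinates, and take a component $X'$ of its preimage under the map raising the coordinates to the $b$-th power. Then $X'$ is smooth, $f:X'\to X$ is finite and surjective, and $f^*H=bH'$ with $H'$ very ample.

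The triple $(X',f^*H,f^*E(cH'))$ is $q$-admissible with respect to $f^*\cA$. Its normalized Chern numbers are
$$\gamma_j(t)=\sum_{i\leq j}\binom{e-i}{j-i}\gamma_it^{j-i}.$$
Let $1\leq l\leq q$ and $0<a<e$. Then $a+l-1\leq M-1\leq n$, so Proposition \ref{TP} shows that the determinant $D_l(a)$ of this sequence is non-negative. For $a=0$ and $a=e$, it equals $1$ and $\gamma_e(t)^l$, which are positive.

As a polynomial in $t$, the determinant $D_l(a)$ has leading coefficient $\det\big(\binom{e}{a+j-i}\big)$. This is the dimension of the Schur module of $\bC^e$ for the partition $(l^a)$, so it is not zero. Hence all these determinants are positive for small rational $t>0$. By Lemma \ref{max} with $L=q-1$, the positive sequence $\gamma_a(t)/\binom ea_M$ is log-concave. It starts with $1$ and $\gamma_1(t)/[e]$, which gives the inequality for $\gamma_a(t)$. Now let $t\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
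We work in the smooth setting with $E=N(-1)$. If $n\geq3e-2$, Lemma \ref{normal}(b) allows us to take $\cA=\bR[H]$ and $q=n-e+2$. Otherwise we take $\cA=\bigoplus H^{i,i}(X,\bR)$ and $q=\lfloor(n-e)/2\rfloor+2$, using Theorem \ref{BL}. In both cases $(X,H,E)$ is $q$-admissible, and $e+q-1=M\leq n+1$.

By Lemma \ref{normal}, we have $\gamma_1=s\leq r$ and $dH^e=c_e(N)=\sum_ac_a(E)H^{e-a}$. Theorem \ref{newton} now gives
$$d=\sum_{a=0}^e\gamma_a\leq\sum_{a=0}^e\binom ea_{\!M}\Big(\frac{r}{[e]}\Big)^a.$$
By the Gauss binomial theorem, the right side is the product in the statement. Each factor has modulus at most $1+r/[e]$, which gives the second bound.

Put $u=e\theta$, so that $e/[e]\leq u/\sin u$. If $m\geq2e$, then $u\leq2\pi/3$ and $u/\sin u<2.42$. This proves (a). If $m\geq3e-2$, then $u=e\pi/(m+1)\leq2\pi/5$. On this interval $u/\sin u\leq\exp(u^2/5)$, and (b) follows since $\pi^2/5<2$.
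\end{proof}

\begin{example}
Equality holds throughout Theorem \ref{newton} for $E=T_{\bP^n}(-1)$ with $q=2$, where $\gamma_0=\cdots=\gamma_n=1$. It also holds for the twisted null-correlation bundle on $\bP^3$ with $q=3$, where $(\gamma_0,\gamma_1,\gamma_2)=(1,2,2)$.

As an illustration of Theorem \ref{C}, let $e=3$. The bound (\ref{eqCK}) is asymptotic to $r^3/6$, and (\ref{eqCI}) to $r^3/27$. For $m=7$ we obtain $(1+(\sqrt2-1)r)^3$, whose leading term is less than $r^3/14$.
\end{example}

\section{The optimal bound for subschemes with small singular locus}

In this section we are in the smooth setting with $n\geq3e-2$. By Lemma \ref{normal}, there are complex numbers $w_1,\ldots,w_e$ with
$$c(N)=\prod_{i=1}^e(1+w_iH),\qquad\prod_iw_i=d,\qquad\sum_iw_i=e+s\leq e+r.$$
We will show that the $w_i$ are integers when $d$ is large. The first lemma is Schoenberg's argument \cite{Sb55}, applied to the matrix of Proposition \ref{TP}.

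\begin{lemma}\label{sector}
We have $|\arg w_i|\leq(e-1)\pi/n$ for all $i$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{TP} to $E=N$, with $\cA=\bR[H]$ and $q=n-e+1$. The resulting $q\times(n+1)$ matrix has rank $q$ and non-negative maximal minors. By a theorem of Gantmacher and Krein \cite[Chapter V]{GK}, a real vector without zero entries in the kernel of such a matrix has at least $q$ sign changes.

The number $t=-1/w_i$ is a zero of $\sum\gamma_jt^j$, so the vector $(t^j)_{0\leq j\leq n}$ and its conjugate lie in the kernel. With $\alpha=|\arg t|$, the vector $(|t|^j\sin(\psi+j\alpha))_j$ then lies in the kernel for every real $\psi$. For small $\psi>0$, it has no zero entry and at most $(\psi+n\alpha)/\pi$ sign changes. Hence $n\alpha\geq q\pi$, and $|\arg w_i|=\pi-\alpha\leq(e-1)\pi/n$.
\end{proof}

The second lemma gives the Schwarzenberger conditions for $N$.

\begin{lemma}\label{integral}
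Let $p=\lfloor(n-e+1)/2\rfloor$. If $G$ is a polynomial of degree at most $p$ with $G(\bZ)\subset\bZ$, then $\sum_iG(w_i)\in\bZ$.
\end{lemma}
\begin{proof}
By Theorem \ref{BL}, a linear embedding $\bP^p\subset\bP^{n+e}$ is homotopic to a continuous map into $X$. Let $h$ be the hyperplane class of $\bP^p$. The pull-back of $N$ is a topological bundle with Chern character
$$\sum_i\exp(w_ih)=\sum_{j=0}^p\Big(\sum_i\binom{w_i}{j}\Big)(\exp(h)-1)^j.$$
The topological $K$-group of $\bP^p$ has the $\bZ$-basis $([\cO(1)]-1)^j$, $0\leq j\leq p$. So the inner sums are integers. Finally, $G(z)$ is an integral combination of the $\binom zj$ with $j\leq p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{D}]
Put $\mu=1+r/e$ and $d_0=(a+1)^{e-b}(a+2)^b$. Then $d_0$ is the largest product of $e$ positive integers with sum at most $e+r$, and $d_0\leq\mu^e$. If $r\geq e$, a smooth complete intersection of $e-b$ forms of degree $a+1$ and $b$ forms of degree $a+2$ is non-degenerate, and has reduction number $r$ and degree $d_0$.

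Now assume that we are in the smooth setting with $n\geq20e\sqrt\mu$, and that $d>d_0$. It suffices to show that the $w_i$ are integers. They are then positive by Lemma \ref{sector}, so $d\leq d_0$, a contradiction.

\medskip
\noindent Step 1. Let $c$ be an integer nearest to $\mu$. We show that $|w_i-c|\leq\rho:=0.085\,n$.

Put $\tau=\tan((e-1)\pi/n)$. The angle is at most $\pi/20$, so $\tau\leq3.2\,e/n$. From $\mu\leq n^2/(400e^2)$ we get
\begin{equation}\label{tau}
\mu\tau\leq0.008\,n/e,\qquad\tau^2\leq\mu\tau^2\leq0.0256.
\end{equation}
Let $f=b/e$, so that $\mu=a+1+f$. The error estimate for linear interpolation of the logarithm on $[a+1,a+2]$ gives
$$\log\mu-\frac{\log d_0}{e}\leq\frac{f(1-f)}{2(a+1)^2}\leq\frac{f(1-f)(1+f)^2}{2\mu^2}\leq\frac1{3\mu^2}.$$

By Lemma \ref{sector} we can write $w_i=\mu\xi_i(1+\tau_i\sqrt{-1})$ with $\xi_i>0$ and $-\tau\leq\tau_i\leq\tau$. Then $\sum\xi_i\leq e$, and
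$$\log d_0<\log d\leq e\log\mu+\sum_i\log\xi_i+\frac{e\tau^2}{2}.$$
Using $\log\xi\leq2(\sqrt\xi-1)$, we obtain
$$\sum_i(\sqrt{\xi_i}-1)^2\leq\sum_i(\xi_i-1-\log\xi_i)\leq\eta:=\frac{e}{3\mu^2}+\frac{e\tau^2}{2}.$$
Hence $|\xi_i-1|\leq\eta+2\sqrt\eta$. By (\ref{tau}) and $e\geq2$,
$$\mu\eta\leq0.35\,e,\qquad2\mu\sqrt\eta\leq2\sqrt{e/3}+\sqrt{2e}\,\mu\tau\leq0.82\,e+0.008\,n.$$
Since $2\leq e\leq n/20$, we conclude that
\[\begin{aligned}
|w_i-c|&\leq\mu|\xi_i-1|\sqrt{1+\tau^2}+\mu\tau+\tfrac12\\
&\leq1.013\,(1.17\,e+0.008\,n)+0.004\,n+0.25\,e\leq0.085\,n.
\end{aligned}\]

\medskip
\noindent Step 2. We find integer-valued polynomials which are small on the disc $|z|\leq\rho$.

As in P\'olya's work on integer-valued entire functions, we use
$$G_j(z)=\binom{z+\lfloor j/2\rfloor}{j}=\frac{z(z+1)(z-1)(z+2)(z-2)\cdots}{j!},$$
where the numerator has $j$ factors. For $j=2l+1$ and $|z|\leq\rho$, the product formula for $\sinh$ and the inequality $(2l+1)\binom{2l}{l}\geq4^l$ give
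$$|G_j(z)|\leq\frac{l!^2}{(2l+1)!}\,\rho\prod_{\nu=1}^l\Big(1+\frac{\rho^2}{\nu^2}\Big)\leq\frac{\sinh(\pi\rho)}{4^l\pi}\leq\frac{2^{-j}\exp(\pi\rho)}{\pi}.$$
For even $j\geq2\rho$ we have $|G_j(z)|\leq|G_{j-1}(z)|$. Therefore $|G_j(z)|\leq2^{-j}\exp(\pi\rho)$ for all $j\geq2\rho$.

\medskip
\noindent Step 3. We show that the $w_i$ are integers.

Let $p$ be as in Lemma \ref{integral}, and put $j_0=p-e+1$. Then $j_0>(n-3e)/2\geq0.425\,n$. For $j_0\leq j\leq p$, Steps 1 and 2 give
$$\Big|\sum_iG_j(w_i-c)\Big|\leq e\exp\big((0.085\,\pi-0.425\log2)\,n\big)\leq e\exp(-0.54\,e)<1.$$
These $e$ sums are integers by Lemma \ref{integral}, so they vanish.

Each $G_j$ divides $G_{j+1}$. So $G_{j_0},\ldots,G_p$ span the space of all products $G_{j_0}\varphi$ with $\deg\varphi<e$, and
$$\sum_iG_{j_0}(w_i-c)\,\varphi(w_i-c)=0$$
for every such $\varphi$. Choose $\varphi$ vanishing at all but one of the distinct values $w_i-c$. This shows that $G_{j_0}(w_i-c)=0$ for each $i$. All zeros of $G_{j_0}$ are integers, and the proof is complete.
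\end{proof}

\begin{remark}\label{open}
One expects (\ref{eqCI}) whenever $m>2e$. It fails for $m=2e$, since the Grassmannian $\mathrm{Gr}(2,5)\subset\bP^9$ has $e=3$, $r=2$ and degree $5>(5/3)^3$.

Removing the dependence on $r$ in Theorem \ref{D} would have the following consequence. Let $V$ be a bundle of rank two on $\bP^{n+2}$, $n\geq2$, and fix a line $\ell$. Replace $V$ by a high twist. Then $H^0(V(-1))\to H^0(V(-1)|_\ell)$ is surjective, and a general section of $V$ vanishes on a smooth non-degenerate variety $X$ of degree $c_2$ which misses $\ell$. Restricting the Koszul complex gives
$$0\to\cO_\ell(-1)\to V(-1)|_\ell\to\cO_\ell(c_1-1)\to0.$$
So $(I_X)_{c_1-1}$ maps onto $H^0(\cO_\ell(c_1-1))$, which means that $r\leq c_1-2$. Inequality (\ref{eqCI}) for $X$ would thus give $4c_2\leq c_1^2$, a condition which is invariant under twisting. As far as we know, there is no complex projective space of dimension at least five on which this has been proved for all bundles of rank two.
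\end{remark}

\end{document}
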